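# On the Gaussian Multiple Access Wiretap Channel with Many Users and Helpers: Constant-Gap Capacity Regions and Their Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian multiple access wiretap channel (G-MAC-WT) with any number of users and helpers and with unequal link strengths. We determine its secrecy capacity region to within a constant gap whenever each user is exceeded at the eavesdropper by at most one transmitter. This covers the model of Fritschek and Wunder, in which all signals reach the eavesdropper equally strongly, for any number of transmitters. The approximating region is an explicit linear program. For almost all fine channel gains, and for explicit algebraic ones, a single gap serves all link strengths simultaneously. We also show that "at most one" cannot be replaced by "at most two". For the wiretap channel with two helpers we find the secure generalized degrees of freedom at all link strengths, and we give strengths at which the capacity falls short of this first-order term by an unbounded amount.

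## I. Introduction

In the wiretap channel [1], [2], secrecy rests on an advantage of the legitimate receiver over the eavesdropper. When several transmitters share the medium, they can create this advantage by jamming [3]. At high power the jamming has to be structured: it should collapse into a small set at the receiver and cover every message at the eavesdropper. The secure degrees of freedom (s.d.o.f.) of this strategy are known. However, they treat all links as equally strong, and they leave an error term that may grow with the power. The secure generalized degrees of freedom (g.d.o.f.) remove the first limitation. A constant-gap result removes both.

**Previous and related work:** He and Yener [4] showed that structured jamming yields positive s.d.o.f. Using real interference alignment [5], Xie and Ulukus found the s.d.o.f. $\frac{M}{M+1}$ for one user with $M$ helpers and $\frac{K(K-1)}{K(K-1)+1}$ for $K$ users [6], and later the whole s.d.o.f. region [7]. Finite-power rates for $K$ users, without a matching converse, were obtained in [8].

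Fritschek and Wunder [9] worked towards a constant-gap analysis of two transmitters that reach the eavesdropper with equal strength. Their bounds meet for some strengths and differ in the pre-log for others. Chen and Geng [10] found the secure g.d.o.f. of a symmetric channel with one helper. To our knowledge, not even the secure g.d.o.f. region was known for three or more transmitters with unequal strengths and known, constant gains.

**Contributions:** We give an inner and an outer bound on the secrecy capacity region for any number of users and helpers. They agree to within a constant when no user is exceeded at the eavesdropper by more than one transmitter. The strengths at the receiver are arbitrary, and the exceptional set of gains does not depend on the strengths. We then treat two stronger helpers. Here a further jamming mechanism appears, which changes the g.d.o.f. and can make the gap unbounded.

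Our scheme combines the alignment pattern of [6] with signal-scale layering as in [9], [10]. We split each layer into a bounded number of thin sub-layers with random multipliers. These are analysed by a second-moment argument like Kaufman's proof of the projection theorem [11]. Stating the gap in terms of an outage set follows Niesen and Maddah-Ali [12].

Our converse is a level-by-level form of the "secrecy penalty" and "role of a helper" lemmas of [6]. It rests on the I-MMSE relation [13], which was used for wiretap converses in [14]. The results on two helpers draw on asymptotic alignment [15] and on the principle that sums of transcendental dilates are large [16].

## II. System Model

There are $N\ge2$ transmitters. A nonempty set $\mathcal K$ of $K$ of them are users, and the others are helpers. The receiver and the eavesdropper observe
$$Y_1=\sum_{i=1}^N h_iX_i+Z_1,\qquad Y_2=\sum_{i=1}^N g_iX_i+Z_2,$$
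with $Z_1,Z_2\sim\mathcal N(0,1)$. The gains are real, constant and known to all nodes.

User $k$ has a uniform message $W_k$ of rate $R_k$, and $W$ denotes the tuple of all messages. Every transmitter may randomize. The messages and the private randomizations are independent, and $\frac1nE\|X_i^n\|^2\le1$. As in [9], a rate tuple is achievable if the error probability and $\frac1nI(W;Y_2^n)$ both tend to zero. The secrecy capacity region $\mathcal C$ is the closure of the set of achievable tuples.

Logarithms are binary. Constants in $O(\cdot)$ depend only on $N$ unless stated otherwise.

### A. Strengths and Fine Gains

The *strengths* are integers $a_i,b_i\ge0$ with
$$2^{a_i}\le|h_i|<2^{a_i+1},\qquad 2^{b_i}\le|g_i|<2^{b_i+1}.$$
Put $d_i=b_i-a_i$ and $\lambda_i=g_i/h_i=2^{d_i}\theta_i$. We call $\theta=(\theta_1,\dots,\theta_N)$ the *fine gains*. They satisfy $\frac12<|\theta_i|<2$. With $U_i=h_iX_i$, the noiseless outputs are
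$$T_1=\sum_iU_i,\qquad T_2=\sum_i\lambda_iU_i .$$
Thus a signal of transmitter $i$ that reaches the receiver at level $t$, meaning amplitude $2^t$, reaches the eavesdropper at level $t+d_i$.

Let $(\omega_r)$ be the list consisting of $1$ and the ratios $\theta_i/\theta_k$ with $k\in\mathcal K$, $i\ne k$. For $\tau\ge1$, we call $\theta$ *$\tau$-separated* if
$$\Big|\sum_rq_r2^{e_r}\omega_r\Big|\ \ge\ (2\|q\|_\infty)^{-\tau}\max_{r:\,q_r\ne0}2^{e_r} \tag{1}$$
for all integer vectors $q\neq0$ and $e$. This condition does not involve the strengths.

### B. The Level Region

For $k\in\mathcal K$ and $i\ne k$, define
$$f=\max\{0,d_1,\dots,d_N\},\qquad p_k=\min\{a_k,f-d_k\},\qquad c_{ki}=\min\{a_i,b_k-d_i\}.$$
Jamming that stays at the receiver's noise level covers the eavesdropper up to level $f$. It therefore protects the signal of user $k$ below level $p_k$. User $k$ can imitate, at the eavesdropper, any jamming that transmitter $i$ places at a receiver level $\ell\le c_{ki}$. The imitation reaches the receiver at level $\ell+d_i-d_k$.

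Let $\mathcal L$ be the set of positive values among the $c_{ki}$. Let $x_\ell\ge0$ be the number of jamming bits placed at level $\ell\in\mathcal L$. For nonempty $S\subseteq\mathcal K$, put $t_S=\max_{k\in S}p_k$ and
$$\Phi_S(t;x)=t-\sum_{\ell\le t}x_\ell+\sum_{k\in S}\ \sum_{i\ne k}\ \sum_{t+d_k-d_i<\ell\le c_{ki}}x_\ell. \tag{2}$$
The first two terms count the levels below $t$ that are free of jamming. The last term counts the protected message bits above $t$.

The *level region* $\mathcal R$ consists of all $R\ge0$ for which some $x\ge0$ satisfies
$$\sum_{k\in S}R_k\le\Phi_S(t;x)\qquad\text{for all nonempty }S\subseteq\mathcal K\text{ and all }t\ge t_S. \tag{3}$$
As a function of $t$, $\Phi_S$ is right-continuous and has slope one, apart from downward jumps at the integers $\ell$ and $\ell+d_i-d_k$. Only these points and $t_S$ need to be checked. Hence (3) is a linear program with at most $N(N-1)$ auxiliary variables, and its size does not grow with the strengths.

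## III. Main Results

### A. Results for the G-MAC-WT with Helpers

We begin with the achievable region. Below, $\gamma_N$ is a constant depending only on $N$.

**Theorem 1.** *Let $\theta$ be $\tau$-separated. For all strengths, $R\in\mathcal R$ implies $\big((R_k-\gamma_N\tau)^+\big)_{k\in\mathcal K}\in\mathcal C$.*

The proof is in Section IV-A. For the upper bound, fix a transmitter $i^*$ with the largest $b_i$ and put
$$\sigma_k=\sum_{i\ne i^*}(b_i-b_k)^+ .$$

**Theorem 2.** *For all strengths and all fine gains, $R\in\mathcal C$ implies $\big((R_k-\sigma_k-\gamma_N)^+\big)_{k\in\mathcal K}\in\mathcal R$.*

The proof is in Section IV-B. We say that two regions are *within gap $\gamma$* if every point of either region lies in the other after each coordinate is lowered by $\gamma$ and truncated at zero. The next theorem is our main result.

**Theorem 3.** *Suppose that for each user $k$, at most one transmitter has $b_i>b_k$. Then $\mathcal C$ and $\mathcal R$ are within gap $\gamma_N\tau$ for every $\tau$-separated $\theta$. Moreover:*

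1. *For each $\delta\in(0,1)$ there is a set of $\theta$ of Lebesgue measure at most $\delta$, independent of the strengths, outside which the gap is $O(1+\log\frac1\delta)$.*
2. *For almost every $\theta$, the gap is bounded uniformly over all such strengths. The same holds for every algebraic $\theta$ whose $\omega_r$ are linearly independent over $\mathbb Q$.*

The hypothesis holds for arbitrary $a_1,\dots,a_N$ if all $b_i$ are equal. In addition, any number of helpers may be weaker at the eavesdropper, and one transmitter may be arbitrarily stronger.

For the direct extension of the setting of [9] to $N$ transmitters, the linear program has a closed form.

**Corollary 1.** *Let $b_i=n_E$ for all $i$. Let user 1 have $a_1=n_1$, and let all other transmitters have $a_i=n_2\le n_1$. Put $n_\Delta=n_1-n_2$ and $\varphi=\min\{n_2,n_E\}$. For $\tau$-separated $\theta$, the secrecy sum capacity is within $O(\tau)$ of*
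$$n_1-\max\left\{\frac{\min\{n_\Delta,\varphi\}}{N-1},\ \frac{\min\{2n_\Delta,\varphi\}}{N+(K-1)(N-2)},\ \frac{\varphi}{K(N-1)+1}\right\}. \tag{4}$$

### B. Results for Two Strong Helpers

Now let transmitters 1 and 2 be helpers of arbitrary strengths. Assume that all users have the same strength $b_k=b$, and that all other helpers have $b_i\le b$. For one user with two helpers, this is no restriction.

Let $\mathcal C_m$ be the capacity region after all strengths are multiplied by the integer $m$, with $\theta$ unchanged. Let $a_{\max}=\max_ia_i$. We now allow a variable $x_\ell\ge0$ at every level $\ell=1,\dots,a_{\max}$, put $x_\ell=0$ elsewhere, and define
$$\Omega(x)=\sum_{b<e\le\min\{b_1,b_2\}}\min\{x_{e-d_1},x_{e-d_2}\}.$$
Let $\mathcal D$ consist of all $R\ge0$ for which some such $x$ satisfies
$$\sum_{k\in S}R_k\le\Phi_S(t;x)+\Omega(x)\,\big|\{k\in S:a_k>t\}\big| \tag{5}$$
for all nonempty $S\subseteq\mathcal K$ and all integers $t\ge t_S$.

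**Theorem 4.** *If $\theta_1,\dots,\theta_N$ are algebraically independent over $\mathbb Q$, then $\frac1m\mathcal C_m\to\mathcal D$ as $m\to\infty$. Thus $\mathcal D$ is the secure g.d.o.f. region for almost all $\theta$.*

The term $\Omega$ reflects a mechanism that is absent from $\mathcal R$. At the eavesdropper, the two helpers nearly align above the level of the users, and their small mismatch jams the levels that the users occupy. This mechanism can rule out a constant gap.

**Theorem 5.** *Take helpers 1 and 2 and user 3, with $a=(3m,3m,2m)$ and $b=(3m,3m,m)$. Write the secrecy capacity as $2m-\Delta_m$. For algebraically independent $\theta$, we have $\Delta_m=o(m)$ and $\Delta_m\to\infty$.*

### C. Discussion

When all strengths equal $m$, (3) reduces to $R_k\le(N-1)x_m$ and $\sum_kR_k\le m-x_m$. This gives the s.d.o.f. results of [6], [7].

For $N=K=2$, $n_E=n_1$ and $\beta=n_2/n_1$, the normalized value of (4) is
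$$\max\{1-\beta,\ \min\{\beta,\,1-\beta/3\}\}.$$
So for separated gains the upper bound of [9] is tight when $\beta\ge\frac34$, and (4) supplies the converse that [9] left open when $\beta<\frac34$.

Some condition on $\theta$ is unavoidable. If all $\lambda_i$ coincide and have modulus at least one, then $Y_1$ is stochastically degraded with respect to $Y_2$, and $\mathcal C=\{0\}$.

The condition on the strengths cannot be relaxed from one stronger transmitter to two. The region $\mathcal R$ is homogeneous of degree one in the strengths. By Theorem 5, no formula with this property stays within a constant of the capacity of the channel with two helpers.

## IV. Analysis of the Constant-Gap Regime

### A. Proof of Theorem 1: Achievable Scheme

We need two lemmas. The first is standard random coding.

**Lemma 1.** *Let $\mathcal K'\subseteq\mathcal K$. Let the pairs $(V_k,X_k)$, $k\in\mathcal K'$, and the remaining inputs be independent, with $EX_i^2\le\frac1{2N}$ for all $i$. A tuple $R\geq 0$ that vanishes outside $\mathcal K'$ is achievable if, for all nonempty $S\subseteq\mathcal K'$,*
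$$\sum_{k\in S}\big(R_k+I(V_k;Y_2|V_{\mathcal K'\setminus k})\big)<I(V_S;Y_1|V_{\mathcal K'\setminus S}).$$

*Proof.* User $k$ uses an i.i.d. codebook for $V_k$, indexed by its message and by a private random index of rate slightly above $I(V_k;Y_2|V_{\mathcal K'\setminus k})$. The inputs are generated memorylessly. By the multiple access coding theorem [17, Ch. 4], the receiver decodes all indices.

By independence, the leakage is at most $\sum_kI(W_k;Y_2^n,V^n_{\mathcal K'\setminus k})$. Each term is the leakage of a single-user wiretap code, so its average over codebooks is $o(n)$ [2], [17, Ch. 22]. By Markov's inequality, all power constraints hold with probability at least $\frac12$. Hence good codebooks exist. ∎

Throughout, $G$ and its variants are independent standard Gaussian variables or vectors.

**Lemma 2.** *Let $(B_r)$ be a finite family of discrete random variables, let $(B_r')$ be an independent copy, and put $\Lambda=\max_r|B_r-B_r'|$. For fixed $\xi$, let $T=\sum_r\xi_rB_r$. Averaging over independent $\xi_r$ uniform on $[1,2]$ gives*
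$$E_\xi\,2^{-h(T+2^tG)}\le E\,\frac1{\max\{2^t,\Lambda\}}.$$

*Proof.* If $p$ is the density of $T+2^tG$, Jensen's inequality gives
$$2^{-h(T+2^tG)}\le\int p^2=E\,\phi\Big(\sum_r\xi_r(B_r-B_r')\Big),$$
where $\phi$ is the $\mathcal N(0,2\cdot4^t)$ density. We have $\phi\le2^{-t}$. Averaging over a multiplier $\xi_r$ with $|B_r-B_r'|=\Lambda$ also gives the bound $1/\Lambda$. ∎

*1) Signals.* Fix $R$ and $x$ satisfying (3), and let $\mathcal K'=\{k:R_k>\gamma_N\tau\}$. Put
$$\kappa=\lceil\tau+1+\log(4N^2+2)\rceil,\qquad M=2N^4\kappa,\qquad y_\ell=\lfloor x_\ell/M\rfloor .$$
Each block $\ell\in\mathcal L$ has $M=O(\tau)$ sub-layers, with multipliers $\xi_{\ell r}\in[1,2]$ to be chosen later. A *symbol* of block $\ell$ is uniform on $2^{-y_\ell}\{0,\dots,2^{y_\ell}-1\}$. All symbols are independent.

Every transmitter forms the jamming signal
$$J_i=G_i+\sum_{\ell\le a_i}\sum_{r=1}^M\xi_{\ell r}2^\ell z_{i\ell r}.$$
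Every user $k\in\mathcal K'$ also forms
$$L_k=2^{p_k}G_k'+\sum_{i\ne k}\sum_{\ell\le c_{ki}}\sum_{r=1}^M\frac{\lambda_i}{\lambda_k}\,\xi_{\ell r}2^\ell u_{ki\ell r}.$$
Here $z$ and $u$ are symbols. We put $L_i=0$ for $i\notin\mathcal K'$ and send $U_i=\rho(J_i+L_i)$. The variable $V_k$ consists of $G_k'$ and the symbols $u_{ki\ell r}$.

Since $\ell\le c_{ki}$ implies $\ell+d_i-d_k\le a_k$, each of the $O(\tau)$ summands of $J_i+L_i$ has root mean square at most $8\cdot2^{a_i}$. So some $\rho\le1$ with $1/\rho=O(\tau)$ meets the power condition of Lemma 1.

*2) Leakage.* In $Y_2$, the symbols $u_{ki\ell r}$ and $z_{i\ell r}$ have the same coefficient. Given $V_{\mathcal K'\setminus k}$, the output $Y_2$ is therefore a function of the following independent variables:

- the sums $u_{ki\ell r}+z_{i\ell r}$;
- the remaining jamming symbols;
- the Gaussian variable $\rho\lambda_k2^{p_k}G_k'+\rho\sum_i\lambda_iG_i+Z_2$.

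Each sum takes fewer than $2^{y_\ell+1}$ values, so it reveals at most one bit about $u_{ki\ell r}$. In the Gaussian variable, the first term has variance at most $4\rho^24^f$ and the rest has variance at least $\rho^24^f/4$. Hence
$$I(V_k;Y_2|V_{\mathcal K'\setminus k})=O(\tau). \tag{6}$$

*3) Jamming at the receiver.* The jamming symbols enter $Y_1$ only through the sums $\sum_iz_{i\ell r}$. Each sum takes at most $N2^{y_\ell}$ values, so
$$h(Y_1|V_{\mathcal K'})\le\sum_\ell x_\ell+O(\tau). \tag{7}$$

*4) Entropy at the receiver.* Fix a nonempty $S\subseteq\mathcal K'$. In block $\ell$ we retain the following *streams*, each having one symbol per sub-layer:

- the jamming of one transmitter with $a_i\ge\ell$, which has level $e_s=\ell$ and coefficient $\omega_s=1$;
- for each $k\in S$ and $i\ne k$ with $\ell\le c_{ki}$, the symbols $u_{ki\ell r}$, which have level $e_s=\ell+d_i-d_k$ and coefficient $\omega_s=\theta_i/\theta_k$.

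There are at most $N^2$ streams per block and $N^4$ in total. Within a block, each entry of the list $(\omega_r)$ occurs at most once. Write $x_s,y_s$ for the parameters of the block of stream $s$, and $u_{sr}$ for its symbols. Put
$$T_S=\sum_{\ell,r}\xi_{\ell r}\sum_{s\text{ in block }\ell}2^{e_s}\omega_su_{sr},\qquad F(t)=t+\sum_{s:\,e_s>t}x_s=\Phi_S(t;x)+\sum_\ell x_\ell .$$
Removing independent summands from $Y_1$ gives
$$h(Y_1|V_{\mathcal K'\setminus S})\ge h(T_S+2^{t_S}G)+\log\rho. \tag{8}$$

**Lemma 3.** $E_\xi\,2^{-h(T_S+2^{t_S}G)}\le2^{O(\tau)}\,2^{-\min_{t\ge t_S}F(t)}$.

*Proof.* For one sub-layer of block $\ell$, let
$$\Delta^{(\ell)}=\sum_{s\text{ in block }\ell}2^{e_s}\omega_s(u_s-u_s'),$$
where $u'$ is an independent copy of $u$. The sub-layers are independent. By Lemma 2, the expectation is therefore at most
$$\sum_{t\ge t_S}2^{1-t}\,\Pi(t),\qquad \Pi(t)=\prod_\ell P\big(|\Delta^{(\ell)}|\le2^t\big)^M, \tag{9}$$
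where $t$ runs over the integers.

Attach to each stream the open interval $(e_s-\kappa(y_s+1),\,e_s)$. Given $t$, let $t'$ be the least integer $t'\ge t$ that lies in none of these intervals. Each stream is then either *low*, with $e_s\le t'$, or *high*, with $e_s\ge t'+\kappa(y_s+1)$.

Suppose $u_s\ne u_s'$ for some high stream in block $\ell$. Apply (1) with $q_s=2^{y_\ell}(u_s-u_s')$. The high streams together contribute to $\Delta^{(\ell)}$ a term of modulus at least
$$2^{-y_\ell}\,2^{-\tau(y_\ell+1)}\,2^{t'+\kappa(y_\ell+1)}\ge(4N^2+2)2^{t'}.$$
The low streams contribute at most $4N^22^{t'}$. So $|\Delta^{(\ell)}|\le2^t$ forces $u_s=u_s'$ for every high stream. This gives $\Pi(t)$ a factor $2^{-My_s}$ for each high stream.

If $t'>t$, a low stream gives a further factor. The integers $t,\dots,t'-1$ are covered by the intervals of the low streams. Hence some low stream $s$ satisfies $\min\{e_s-t,\kappa(y_s+1)\}\ge(t'-t)/N^4$, and so
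$$w:=\min\{e_s-t,\,y_s\}\ge\frac{t'-t}{\kappa N^4}-1 .$$
Given all other symbols, the event $|\Delta^{(\ell)}|\le2^t$ confines $u_s$ to an interval of length at most $8\cdot2^{t-e_s}$. This has probability at most $8\cdot2^{t-e_s}+2^{-y_s}\le9\cdot2^{-w}$. Over the $M$ sub-layers, the further factor is at most $18^M2^{-2(t'-t)}$.

Since $My_s\ge x_s-M$, we obtain in both cases
$$2^{-t}\,\Pi(t)\le2^{O(\tau)}\,2^{-F(t')-(t'-t)} .$$
Summing over $t\le t'$ bounds (9) by $2^{O(\tau)}\sum_{t'\ge t_S}2^{-F(t')}$. The function $F$ has slope one on each of at most $N^4+1$ intervals. So the last sum is at most $2(N^4+1)2^{-\min F}$. ∎

By Markov's inequality, one choice of $\xi$ satisfies the bound of Lemma 3 for all $S$ simultaneously, up to a factor $2^{N+1}$. With (7) and (8), this gives
$$I(V_S;Y_1|V_{\mathcal K'\setminus S})\ge\min_{t\ge t_S}\Phi_S(t;x)-O(\tau).$$
Together with (3) and (6), this verifies the conditions of Lemma 1 for the rates $R_k-\gamma_N\tau$, $k\in\mathcal K'$, once $\gamma_N$ is large enough. ∎

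### B. Proof of Theorem 2: Upper Bound

*1) Level profiles.* For a random vector $A\in\mathbb R^n$ with finite second moment and a conditioning variable $B$, define
$$I_t(A|B)=\tfrac1nI(A;A+2^tG\,|\,B),\qquad \psi_{A|B}(t)=\frac{E\big\|A-E[A\,|\,A+2^tG,B]\big\|^2}{n\,4^t}.$$
The I-MMSE relation [13] says that the derivative of $I(A;\sqrt{\mathsf{snr}}\,A+G)$, in nats, is half the minimum mean square error. Substituting $\mathsf{snr}=4^{-t}$ gives
$$I_t(A|B)=\int_t^\infty\psi_{A|B}(u)\,du .$$
So $\psi$ measures the fraction of each level that $A$ occupies. We use four properties.

- **(P1)** $0\le\psi_{A|B}(t)\le\min\{1,\,4^{-t}E\|A\|^2/n\}$, by using the estimators $A+2^tG$ and $0$. In particular, $I_t(U_i|B)\le(a_i-t)^++O(1)$.
- **(P2)** $\psi_{\lambda A|B}(t)=\psi_{A|B}(t-\log|\lambda|)$. Replacing $\log|\lambda_i|$ by $d_i$ changes an integral over an interval by $O(1)$.
- **(P3)** Further conditioning cannot increase $\psi$. If $A,A'$ are independent given $B$, conditioning on $A'$ shows that $\psi_{A+A'|B}\ge\psi_{A|B}$.
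- **(P4)** If $A,A'$ are independent given $B$, then $I_t(A+A'|B)\le I_t(A|B)+I_t(A'|B)$, by the chain rule and data processing.

*2) A bound for every code.* Let $R\in\mathcal C$. By Fano's inequality and the secrecy constraint, there is a code with
$$\sum_{k\in S}R_k\le\tfrac1nI(W_S;Y_1^n|W_{\mathcal K\setminus S})+1\quad\text{for all }S,\qquad \tfrac1nI(W;Y_2^n)\le1 .$$
From now on, $U_i,T_1,T_2$ are the length-$n$ vectors of this code. The $U_i$ are independent, both unconditionally and given $W$. Define the *jamming profile* $j$ and the *excess* $E_k$ by
$$j=\psi_{T_1|W},\qquad E_k=\sum_iI_{b_k}(\lambda_iU_i|W)-I_{b_k}(T_2|W).$$

**Lemma 4.** *For all nonempty $S\subseteq\mathcal K$ and all $t\ge t_S$,*
$$\sum_{k\in S}R_k\le\int_0^t(1-j)+\sum_{k\in S:\,a_k>t}\Big(E_k+\sum_{i\ne k}\int_{t+d_k-d_i}^{c_{ki}}j\Big)+O(1), \tag{10}$$
*where an integral is zero if its lower limit exceeds its upper limit.*

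*Proof.* For every $u$,
$$\tfrac1nI(W_S;T_1+2^uG|W_{\mathcal K\setminus S})=\int_u^\infty\big(\psi_{T_1|W_{\mathcal K\setminus S}}-j\big).$$
Comparing $u=0$ with $u=t$ and using (P1) gives
$$\sum_{k\in S}R_k\le\int_0^t(1-j)+\tfrac1nI(W_S;T_1+2^tG|W_{\mathcal K\setminus S})+1 .$$
Expand the mutual information by the chain rule. In the term of user $k$, reveal all other messages and inputs. That term is then at most
$$\tfrac1nI(W_k;U_k+2^tG)=I_t(U_k)-I_t(U_k|W).$$
This is $O(1)$ if $t\ge a_k$.

Otherwise $p_k\le t<a_k$, so $t'=t+d_k$ satisfies $0\le f\le t'<b_k$. Secrecy gives $\int_0^\infty(\psi_{T_2}-\psi_{T_2|W})\le1$, and this integrand is nonnegative. Using (P1)–(P3), then secrecy, then (P4), we get
$$
\begin{aligned}
I_t(U_k)&\le\int_{t'}^{b_k}\psi_{T_2}+O(1)\\
&\le I_{t'}(T_2|W)-I_{b_k}(T_2|W)+O(1)\\
&\le E_k+\sum_i\int_{t'}^{b_k}\psi_{\lambda_iU_i|W}+O(1).
\end{aligned}
$$
By (P2), the $i$th integral equals $\int_{t'-d_i}^{b_k-d_i}\psi_{U_i|W}+O(1)$. For $i=k$, this is at most $I_t(U_k|W)+O(1)$, which cancels. For $i\ne k$, the part above $a_i$ is $O(1)$ by (P1), and $\psi_{U_i|W}\le j$ by (P3). This proves (10). ∎

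*3) Reduction to the linear program.* By (P3), $I_{b_k}(T_2|W)\ge I_{b_k}(\lambda_{i^*}U_{i^*}|W)$. By (P1) and (P2), it follows that $E_k\le\sigma_k+O(1)$.

For $\ell\in\mathcal L$, let $\ell^-$ be the preceding element of $\mathcal L\cup\{0\}$, and put $x_\ell=\int_{\ell^-}^\ell j$. For $t,u\ge0$,
$$0\le\int_0^t(1-j)\le t-\sum_{\ell\le t}x_\ell,\qquad \int_u^{c_{ki}}j\le\sum_{u<\ell\le c_{ki}}x_\ell .$$
The lower limits in (10) are nonnegative, because $t+d_k\ge f\ge d_i$. Hence
$$\sum_{k\in S}(R_k-\sigma_k-\gamma_N)\le\Phi_S(t;x)\qquad\text{for all nonempty }S\text{ and all }t\ge t_S .$$
Apply this to the subset of $S$ on which the summands are positive. Since $\Phi_S$ is nonnegative and nondecreasing in $S$, the truncated rates satisfy (3). ∎

### C. Proof of Theorem 3: The Exceptional Gains

Under the hypothesis, every $\sigma_k$ is zero. So the first claim follows from Theorems 1 and 2. Claims 1 and 2 then follow from the next lemma. For algebraic $\theta$ with linearly independent $\omega_r$, Liouville's inequality provides the hypothesis of part (b).

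**Lemma 5.** *(a) The set of $\theta$ that are not $\tau$-separated has measure $O(2^{-\tau/(2N)})$.*

*(b) If $|\sum_rq_r\omega_r|\ge(2\|q\|_\infty)^{-\tau_0}$ for some $\tau_0$ and all integer $q\ne0$, then $\theta$ is $\tau$-separated for some $\tau$.*

*Proof.* In (1), discard the terms with $q_r=0$, normalize $\max_re_r=0$, and put $H=2\|q\|_\infty\ge2$. There are at most $N^2$ terms.

(a) Suppose (1) fails. Delete the terms with $2^{e_r}<H^{-\tau-1}$. The remaining form has modulus at most $(2N^2+1)H^{-\tau}$ at $\theta$, and it has a coefficient of modulus at least one. For given $H$, there are at most $\big((H+1)((\tau+1)\log H+2)\big)^{N^2}$ such forms.

Multiplication by $\theta_1\cdots\theta_N$ turns each form into a polynomial $P$ of degree $N$ with the same coefficients. The Remez inequality of [18] states that, for a convex body $\mathsf K\subset\mathbb R^N$ and a subset $\mathsf E$ of positive measure,
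$$\sup_{\mathsf K}|P|\le\big(4N|\mathsf K|/|\mathsf E|\big)^{\deg P}\sup_{\mathsf E}|P| .$$
On $\mathsf K=[-2,2]^N$, the left side is bounded below by a positive constant depending only on $N$. So each form excludes a set of measure $O(H^{-\tau/N})$. Summing over $H\ge2$ proves the claim for $\tau$ large in terms of $N$. For smaller $\tau$ it is trivial.

(b) Order the terms so that $0=e_1\ge e_2\ge\cdots$. By hypothesis, the sum of the first $r$ terms has modulus at least $2^{(\tau_0+1)e_r}H^{-\tau_0}$. The other terms sum to at most $2N^2H2^{e_{r+1}}$ in modulus.

Stop at the first $r$ for which the second bound is at most half of the first, or at the last term. At every earlier index $l$,
$$2^{e_{l+1}}\ge2^{(\tau_0+1)e_l}H^{-\tau_0-1}/(4N^2).$$
By induction, $2^{e_r}\ge H^{-\tau_1}$ with $\tau_1$ depending only on $\tau_0$ and $N$. The whole form therefore has modulus at least $H^{-(\tau_0+1)(\tau_1+1)}$. ∎

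### D. Proof of Corollary 1: The Sum Capacity

Here $t_{\mathcal K}=n_1-\varphi$ and $\mathcal L\subseteq\{n_1,n_2\}$. For $0<u\le\varphi$, block $n_2$ has $\nu(u)$ streams above level $n_1-u$, where
$$\nu(u)=\begin{cases}N-1,&u\le n_\Delta,\\ N+(K-1)(N-2),&n_\Delta<u\le2n_\Delta,\\ K(N-1)+1,&u>2n_\Delta.\end{cases}$$
A separate block $n_1$ has $1$, $K$ and $K$ such streams in these three ranges. So moving all jamming bits to block $n_2$ cannot decrease $\Phi_{\mathcal K}$.

With $x$ bits in that block, we have $\Phi_{\mathcal K}(n_1-u)=n_1-x-(u-\nu(u)x)$, and $\Phi_{\mathcal K}(t)=t-x$ for $t\ge n_1$. As $\nu\ge1$, the minimum over $t$ is largest at $x=\max_uu/\nu(u)$, where it equals (4).

It remains to see that this sum rate is attained in $\mathcal R$. For this $x$, we have $t-\sum_{\ell\le t}x_\ell\ge0$ for all $t\ge0$. The function $S\mapsto\min_{t\ge t_S}\Phi_S(t;x)$, with value $0$ on the empty set, is therefore nondecreasing. It is also submodular: if $t\le t'$ are optimal for $S$ and $S'$, use $t'$ for $S\cup S'$ and $t$ for $S\cap S'$, and note that each user's term in (2) is nonincreasing in $t$. Thus (3) defines a polymatroid, and its sum-rate bound is attained. ∎

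## V. Analysis of the Channel with Two Strong Helpers

Throughout this section, $\mu=\theta_1/\theta_2$.

### A. Proof of Theorem 4: The Secure G.D.o.F. Region

Here $a_i,b_i,d_i,p_k,c_{ki}$ are the unscaled values, so $\lambda_i=2^{md_i}\theta_i$. Constants may depend on these values.

*1) Upper bound.* Apply Lemma 4 at the levels $mt$, and put $x_\ell=\frac1m\int_{m(\ell-1)}^{m\ell}j$. The excess $E_k$ appears only if $p_k<a_k$, that is, only if $f<b$.

Transmitters other than 1 and 2 contribute $O(1)$ to the sum in $E_k$. By (P3), $\psi_{T_2|W}\ge\max\{\psi_{\lambda_1U_1},\psi_{\lambda_2U_2}\}$. Hence
$$E_k\le\int_{mb}^\infty\min\{\psi_{\lambda_1U_1},\psi_{\lambda_2U_2}\}+O(1)\le m\,\Omega(x)+O(1).$$
The last step uses (P1)–(P3) on each interval $[m(e-1),me]$. So $R/m$ satisfies (5) up to $O(1/m)$, and we truncate the rates as before.

*2) Signals.* Fix $R$ and $x$ satisfying (5), and fix large integers $D$ and $Q$. Create *vertices* $v=(\ell,r)$ for $1\le r\le\nu_\ell:=\lfloor Dx_\ell\rfloor$, and write $\ell(v)=\ell$. For each $e$ with $b<e\le\min\{b_1,b_2\}$ and each $1\le r<\min\{\nu_{e-d_1},\nu_{e-d_2}\}$, create a *link*
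$$(e-d_1,r)\to(e-d_2,r+1).$$
The links form disjoint paths, and there are $D\,\Omega(x)-O(1)$ of them.

Give each vertex a multiplier $\xi_v\in[1,2]$. If $v$ has no incoming link, put $\beta_v=2^{m\ell(v)}\xi_v$. For a link $v\to w$, define $\beta_w$ by
$$\lambda_2\beta_w=\lambda_1\beta_v+2^{mb}\xi_w. \tag{11}$$
By induction, $|\beta_v|=O_D(2^{m\ell(v)})$.

All symbols are independent and uniform on $\{0,\dots,Q-1\}/Q$. We superimpose the following streams:

- transmitter $i$ jams with $\beta_vz_{iv}$ for each vertex with $\ell(v)\le a_i$;
- user $k$ sends $(\lambda_i/\lambda_k)\beta_vu_{kiv}$ for each $i\ne k$ and each vertex with $\ell(v)\le c_{ki}$;
- user $k$ sends $2^{mb}\xi_wu_{kw}/\lambda_k$ for each link $v\to w$.

We add $M=\lfloor m/(D\log Q)\rfloor$ copies of this construction, with independent symbols and multipliers. We also add the Gaussian terms $G_i$ and $2^{mp_k}G_k'$. Scaling by $\rho$, with $1/\rho=O_D(m)$, meets the power constraints. As before, users of negligible rate only jam.

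*3) Leakage.* For a link $v\to w$, the symbols $z_{1v}$ and $z_{2w}$ reach the eavesdropper above level $b$, so no user imitates them. By (11), these two symbols and $u_{kw}$ enter $Y_2$ through
$$\lambda_1\beta_v(z_{1v}+z_{2w})+2^{mb}\xi_w(z_{2w}+u_{kw}).$$
The two sums reveal at most $2\log(2Q)-2\log Q=2$ bits about $u_{kw}$. All other terms are treated as in (6) and (7). The leakage is therefore $O(m/\log Q)+O(1)$, and
$$h(Y_1|V_{\mathcal K'})\le m\sum_\ell x_\ell+O(m/\log Q)+O(1).$$

*4) Entropy at the receiver.* Retain one jamming stream per vertex and all message streams of the users in $S$. The coefficient of each stream is a sum of terms of the form
$$2^{me}\times(\text{multiplier})\times(\text{Laurent monomial in }\theta).$$
Let the vertex $v$ lie $y$ links after the first vertex $o$ of its path. We single out one term for each stream.

| Stream | Multiplier and monomial | Level $e$ |
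|---|---|---|
| jamming at $v$ | $\xi_o\mu^y$ | $\ell(v)$ |
| $u_{kiv}$ | $\xi_o\mu^y\theta_i/\theta_k$ | $\ell(v)+d_i-d_k$ |
| $u_{kw}$ | $\xi_w/\theta_k$ | $a_k$ |

None of these products occurs in the coefficient of another stream. Indeed, since $k\notin\{1,2\}$, the factor $1/\theta_k$ identifies the user. The only possible coincidences are then between $u_{k1v}$ and $u_{k2w}$, or between $u_{kw}$ and $u_{k2w}$, for a link $v\to w$. But $u_{k2w}$ is not sent.

Now compare two independent choices of the symbols, and suppose they differ in a stream of level $e$. In the difference of the received signals, the corresponding multiplier has a coefficient $\sum_{e'}2^{me'}P_{e'}(\theta)$. The Laurent polynomials $P_{e'}$ belong to a finite set independent of $m$, and $P_e\ne0$. By algebraic independence, the highest nonzero term dominates for large $m$. Hence $\Lambda\ge\eta2^{me}$ in Lemma 2, with $\eta=\eta(D,Q,\theta)\in(0,1)$.

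Let $n(t)$ be the number of streams of level above $t$ in one copy. All of them agree, in all copies, with probability $Q^{-Mn(t)}$. Therefore
$$E\,\frac1{\max\{2^{mt_S},\Lambda\}}\le\frac1\eta\sum_{t=t_S}^{a_{\max}}2^{-mt}Q^{-Mn(t)} .$$
By Lemma 2 and Markov's inequality, some choice of the multipliers gives, for all $S$,
$$h(Y_1|V_{\mathcal K'\setminus S})\ge m\min_{t\ge t_S}\big(t+n(t)/D\big)-O_{D,Q,\theta}(\log m).$$
Finally, $t+n(t)/D-\sum_\ell x_\ell$ equals the right side of (5) up to $O(1/D)$. Apply Lemma 1, divide by $m$, and let $m$, $Q$ and $D$ tend to infinity in this order. ∎

### B. Proof of Theorem 5: An Unbounded Gap

For the unscaled strengths, $p_3=1$ and $c_{31}=c_{32}=1$. The choice $x_3=1$, $x_1=x_2=0$ gives $\Omega=1$ and shows that $2\in\mathcal D$. The constraint at $t=2$ excludes larger rates. So $\Delta_m=o(m)$ by Theorem 4.

To prove divergence, put $\delta=\max\{1,\Delta_m\}$, so that the rate $2m-\delta$ lies in the capacity region. We apply Lemma 4 to this rate. All constants below are absolute.

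*1) The helpers must nearly align twice.* The choice $t=2m$ in (10) gives $\int_0^{2m}j=O(\delta)$. By (P1) and (P3),
$$I_m(U_1+U_2)\le\int_m^\infty j\le m+O(\delta).$$
The choice $t=m$ gives $E_3\ge m-O(\delta)$. By (P1)–(P3), this implies
$$I_m(U_1)+I_m(U_2)-I_m(\mu U_1+U_2)\ge m-O(\delta).$$
Up to $O(1)$, both $I_m(U_1+U_2)$ and $I_m(\mu U_1+U_2)$ are at least $\max_iI_m(U_i)$. It follows that
$$I_m(U_1),\quad I_m(U_2),\quad I_m(U_1+U_2),\quad I_m(\mu U_1+U_2)\quad\text{all equal }m+O(\delta). \tag{12}$$
Since $\psi_{U_2}\le j$, we also get
$$\int_{2m}^{3m}(1-\psi_{U_2})=O(\delta). \tag{13}$$

Put $A=U_2+2^mG$ and $B=U_1+2^mG'$, and write $\bar h(\cdot)=\frac1n\big(h(\cdot)-h(2^mG)\big)$. By (12), each of $A$, $B$, $A+B$ and $A+\mu B$ has $\bar h=m+O(\delta)$.

Independent random vectors with finite differential entropies satisfy [19]
$$h(X+Y+Z)+h(Y)\le h(X+Y)+h(Y+Z),$$
$$h(X-Z)+h(Y)\le h(X-Y)+h(Y-Z).$$
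Let $A_0,A_1,\dots$ be independent copies of $A$. The first inequality with $Y=B$ bounds $\bar h(A_0+A_1)$. The second with $Y=-B$ and with $Y=-\mu B$ bounds $\bar h(A_0-A_1)$ and $\bar h(A_0-\mu A_1)$. Applying the first once more, we find
$$\bar h(A_0\pm A_1),\quad \bar h(A_0-\mu A_1),\quad \bar h(A_0\pm A_1\pm A_2)\ \le\ \bar h(A)+O(\delta). \tag{14}$$

*2) Numbers with short computations give small sums.* Consider a sequence $\varepsilon_1,\dots,\varepsilon_s$ in which each $\varepsilon_r$ is $1$, or $\mu\varepsilon_u$, or $\varepsilon_u\pm\varepsilon_v$, with $u,v<r$ and $u\ne v$. Put $B_r=\varepsilon_rA_0+A_r$.

In these three cases, $h(B_r|B_1,\dots,B_{r-1})$ is at most $h(A_0+A_r)$, $h(A_r-\mu A_u)$ and $h(A_r-A_u\mp A_v)$, respectively. By (14) and the chain rule,
$$\bar h(B_s)-\bar h(A)=\tfrac1nI(A_0;B_s)\le\tfrac1nI(A_0;B_1,\dots,B_s)=O(s\delta). \tag{15}$$

*3) Small numbers give large sums.* Suppose $|\varepsilon_s|=2^{-L}$ with $0<L\le m$. Let $U_2'$ be an independent copy of $U_2$. By (P2), (P3) and (13),
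$$\bar h(B_s)\ge I_m(U_2+\varepsilon_sU_2')\ge\int_{2m}^{3m}\psi_{U_2}(t)\,dt+\int_{2m-L}^{2m}\psi_{U_2}(t+L)\,dt\ge m+L-O(\delta).$$
Together with (15), this gives $L=O(s\delta)$.

*4) A small number with a short computation.* Fix a large integer $D$. As $\mu$ is transcendental, the $(D+1)^D$ numbers $\sum_{i<D}q_i\mu^i$ with $q_i\in\{0,\dots,D\}$ are distinct. They lie in an interval of length $2D4^D$. Two of them therefore differ by a number $\varepsilon=\sum_{i<D}q_i\mu^i\ne0$ with $|q_i|\le D$ and
$$L=\log(1/|\varepsilon|)\ge D\log D-O(D).$$
We can compute $\varepsilon$ in $s=O(D)$ steps: first list the integers $-D,\dots,D$, then apply Horner's rule.

For every $m\ge L$, step 3 now shows that $\delta$ is at least a constant multiple of $\log D$. Since $D$ is arbitrary, $\Delta_m\to\infty$. ∎

## VI. Conclusions

We have determined the secrecy capacity region of the G-MAC-WT with any number of users and helpers to within a constant gap, provided that no user is exceeded at the eavesdropper by two transmitters. For almost all fine gains, one gap serves all such strengths. The converse extracts a jamming profile from an arbitrary code, and a bounded number of randomly scaled constellations matches that profile.

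With two stronger helpers, we found the secure g.d.o.f. region and showed that its gap to capacity can diverge. We have not determined the rate of this divergence. The g.d.o.f. region for completely general strengths also remains open; there, Theorems 1 and 2 locate the capacity region only up to the terms $\sigma_k$.

## References

[1] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, vol. 54, 1975.

[2] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, vol. 24, 1978.

[3] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[4] X. He and A. Yener, "Providing secrecy with structured codes: Tools and applications to two-user Gaussian channels," arXiv:0907.5388.

[5] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

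[6] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[7] J. Xie and S. Ulukus, "Secure degrees of freedom regions of multiple access and interference channels: The polytope structure," arXiv:1404.7478.

[8] P. Babaheidarian, S. Salimi, and P. Papadimitratos, "Finite-SNR regime analysis of the Gaussian wiretap multiple-access channel," arXiv:1510.01258.

[9] R. Fritschek and G. Wunder, "On the Gaussian multiple access wiretap channel and the Gaussian wiretap channel with a helper: Achievable schemes and upper bounds," arXiv:1712.04274.

[10] J. Chen and C. Geng, "Optimal secure GDoF of symmetric Gaussian wiretap channel with a helper," arXiv:1812.10457.

[11] R. Kaufman, "On Hausdorff dimension of projections," *Mathematika*, vol. 15, 1968.

[12] U. Niesen and M. A. Maddah-Ali, "Interference alignment: From degrees of freedom to constant-gap capacity approximations," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

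[13] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[14] R. Bustin, R. Liu, H. V. Poor, and S. Shamai, "An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel," *EURASIP J. Wireless Commun. Netw.*, 2009.

[15] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[16] S. Konyagin and I. Łaba, "Distance sets of well-distributed planar sets for polygonal norms," *Israel J. Math.*, vol. 152, 2006.

[17] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[18] Yu. A. Brudnyi and M. I. Ganzburg, "On an extremal problem for polynomials in n variables," *Math. USSR Izv.*, vol. 7, 1973.

[19] M. Madiman and I. Kontoyiannis, "Entropy bounds on abelian groups and the Ruzsa divergence," arXiv:1508.04089.
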